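\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\alf}{\mathcal{A}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mixing properties in multidimensional coded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which coprime side lengths force a space of tilings of $\Z^d$ by boxes to be topologically mixing. For $d\le 3$ every finite part of a tiling extends to a tiling of a box, and mixing follows. For $d=4$ and $d=5$ the space is always weakly mixing, but for almost all sets of boxes it is not mixing. For $d\ge 6$ and almost all sets of boxes it is not even transitive. Two cubes suffice for the counterexamples. This settles a question of Chandgotia and Meyerovitch in every dimension. The positive results hold for all coded systems generated by coprime, possibly infinite, families of rectangular blocks.
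\end{abstract}
\maketitle

\section{Introduction}

We study shift spaces obtained by freely assembling rectangular blocks, and we ask how much of their recurrence is determined by the side lengths of the blocks.

In dimension one these spaces are the \emph{coded systems} of Blanchard and Hansel \cite{BH}. The definition makes sense over $\Z^d$: fix a family of rectangular arrays of symbols, called \emph{generators}, tile $\Z^d$ by their translates in all possible ways, and take the closure. If there are finitely many generators and the symbols merely record the tiling, we get a \emph{rectangular tiling shift}. Domino tilings are the best known example. The generators are \emph{coprime} if in each coordinate direction their side lengths have no common divisor greater than one.

Epperlein, Kwietniak and Oprocha \cite{EKO} compared the following properties of a one-dimensional coded system $X$:
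\begin{enumerate}[(a)]
\item\label{l:cop} $X$ has a coprime set of generators;
\item\label{l:mix} $X$ is topologically mixing;
\item\label{l:p} $X$ has the strong property $P$ of Blanchard \cite{B};
\item\label{l:wm} $X$ is topologically weakly mixing.
\end{enumerate}
They proved that \eqref{l:mix}--\eqref{l:wm} are equivalent and do not imply \eqref{l:cop}. The implication from \eqref{l:cop} to \eqref{l:mix} is the easy part of that picture. Any word sits inside a concatenation of generators, and any long gap between two concatenations can be filled.

In higher dimensions the first half of this argument is missing. A finite part of a tiling has a ragged boundary, and it is not clear that it can be completed to a tiled box. Einsiedler \cite[Lemma 2.1]{E} proved mixing for tilings of the plane by two coprime rectangles. Thorat \cite{T} recently extended this to any finite coprime set of rectangles. To our knowledge, the case of dominoes in all dimensions has also been announced by Chandgotia. Chandgotia and Meyerovitch \cite{CM} asked whether every coprime rectangular tiling shift is mixing. There is good reason to expect so, because coprimality is the right condition, in every dimension, for tiling the orbits of free measure preserving actions \cite{P,S} and of free Borel actions \cite{CU}.

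We show that the answer is positive for $d=3$ and negative for every $d\ge 4$. For instance, the tilings of $\Z^4$ by cubes of sides $8$ and $9$ do not form a mixing system. Weak mixing survives for two more dimensions and then fails together with transitivity. The counterexamples are typical: almost every coprime set of boxes is one.

Both thresholds come from one geometric fact. We prove, in every dimension, that the influence of a finite part of a tiling can be confined to a bounded neighbourhood of the coordinate subspaces of codimension three. We also prove that three cannot be improved. The obstruction is a bundle of thirteen interlocking columns, resembling a burr puzzle in cross-section, which can never end once it has started. Now a subspace of codimension three is bounded only if $d\le3$, and two such subspaces can always be translated off each other only if $d\le5$.

Here is the plan. Section \ref{sec:not} fixes the terminology. Section \ref{sec:fold} introduces an operation of folding, which already shows that periodic points are dense in every coded system. Section \ref{sec:codim} contains the codimension three theorem, and Section \ref{sec:mix} derives the mixing properties from it. The counterexamples are built in Section \ref{sec:lock}, which ends with a summary of the results.

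\section{Notation and definitions}\label{sec:not}

All intervals are subsets of $\Z$. We write them as $[s,t)$, $(-\infty,t)$, $[s,\infty)$ or $\Z$, and we call $s$ and $t$ their \emph{endpoints}. A \emph{box} is a product of nonempty intervals, called its \emph{sides}. Elements of $\Z^d$ are \emph{sites}, and $e_1,\dots,e_d$ is the standard basis. If $I\subset\{1,\dots,d\}$, then $z_I$ is the projection of a site $z$ to $\Z^I$. The same notation is used for boxes and for product maps.

A \emph{block} over a finite alphabet $\alf$ is a map $q\colon\prod_{i=1}^d[0,\ell_i(q))\to\alf$. Let $\QQ$ be a nonempty set of blocks, the \emph{generators}. A \emph{tile} is a translate of a generator. We treat it as a finite box marked with that generator, which we call its \emph{type}. A \emph{tiling of a set} $R\subset\Z^d$ is a partition of $R$ into tiles, and a \emph{tiling} with no further qualification is a tiling of $\Z^d$. A \emph{patch} is a finite subset of a tiling.

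Every tiling spells out a point of $\alf^{\Z^d}$. The closure $X_\QQ$ of the set of these points is the \emph{coded system} generated by $\QQ$. For a patch $p$, let $[p]$ be the set of points spelled out by tilings which contain $p$. Every nonempty open subset of $X_\QQ$ contains a set of this form. We call $X_\QQ$ a \emph{rectangular tiling shift} if $\QQ$ is finite, its elements have different shapes, and no symbol occurs twice in $\QQ$. Its points can then be identified with tilings, and the sets $[p]$ are open. The set $\QQ$ is \emph{coprime} if
\[
\gcd\{\ell_i(q):q\in\QQ\}=1\qquad\text{for } i=1,\dots,d.
\]
Every coprime set has a finite coprime subset.

Let $\sigma^v$ denote translation by $v\in\Z^d$ and put $N(U,V)=\{v: U\cap\sigma^vV\ne\emptyset\}$. In the following list all sets $U,V,U_i,V_i$ are nonempty and open. A shift space
\begin{enumerate}
\item is \emph{transitive} if every set $N(U,V)$ is nonempty;
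\item is \emph{weakly mixing} if any two sets $N(U_1,V_1)$ and $N(U_2,V_2)$ intersect;
\item is \emph{mixing} if every set $N(U,V)$ is cofinite;
\item has the \emph{strong property $P$} if for any $U_1,\dots,U_m$ there is $n\ge1$ such that $\bigcap_{v\in F}\sigma^{nv}U_{\phi(v)}\neq\emptyset$ for all finite $F\subset\Z^d$ and all $\phi\colon F\to\{1,\dots,m\}$.
\end{enumerate}

The \emph{grid} of a tile $\tau$ of type $q$ is the tiling formed by the translates of $\tau$ by the vectors in $\prod_i\ell_i(q)\Z$. The \emph{grid of a tiling at a site} is the grid of the tile covering that site. A tiling is determined by its grids at all sites. An integer is an \emph{$i$-cut} of a grid if it is an endpoint of the $i$-th side of one of its tiles. The $i$-cuts thus form a coset of $\ell_i(q)\Z$. A box in $\Z^I$ is \emph{aligned} with a grid if, for each $i\in I$, the endpoints of its $i$-th side are $i$-cuts. An aligned box in $\Z^d$ is a union of tiles of the grid.

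Our constructions use a finite set $\QQ_0\subset\QQ$ and a common multiple $M\ge 2$ of all side lengths occurring in $\QQ_0$. We call an interval \emph{neutral} if it is infinite or its length is divisible by $M$. A box is neutral if all its sides are. Coprimality is used only through the following standard observation (compare \cite{CM,CU}).

\begin{remark}\label{rem:rod}
Let $\QQ_0$ be coprime. Fix $L\ge1$ such that, for each $i$, every integer $n\ge L$ is a sum of numbers $\ell_i(q)$ with $q\in\QQ_0$. A \emph{rod} is a box which has one finite side of length at least $L$ and whose other sides are neutral. Every rod can be tiled: cut the distinguished side into intervals of lengths $\ell_i(q)$, and fill each of the resulting layers with tiles of the corresponding type $q$.
\end{remark}

\section{Periodic points are dense}\label{sec:fold}

A tiling cannot be reflected in a hyperplane which cuts through its tiles. It can, however, be reflected and stretched by the factor $M-1$ at the same time, because the map $n\mapsto-(M-1)n$ preserves residues modulo $M$.

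We call a bounded map $f\colon\Z\to\Z$ a \emph{fold} if it has the following property: whenever exactly one of the values $f(n-1)$, $f(n)$ is at least $s$, we have $n\equiv s\pmod M$.

For integers $a<b$ define $f_{a,b}$ as follows. It equals $a$ on $(-\infty,a)$ and is the identity on $[a,b)$. From $b$ onwards it takes each of the values $b-1,b-2,\dots,a$ exactly $M-1$ times in a row, and after that it stays equal to $a$. Then
\begin{equation}\label{eq:level}
\{n: f_{a,b}(n)\ge s\}=[s,\,s+M(b-s))\qquad\text{for } a<s<b.
\end{equation}
For other values of $s$ this set is empty or equal to $\Z$, so $f_{a,b}$ is a fold. For the same reason, the map $g_{a,b}$ which agrees with $f_{a,b}$ on $[a,a+M(b-a))$ and has period $M(b-a)$ is a fold.

\begin{lemma}\label{lem:fold}
Let $f=f_1\times\dots\times f_d$ be a product of folds. Let $x$ be a tiling whose tiles meeting $f(\Z^d)$ have types in $\QQ_0$. Then there is a tiling $x^f$ whose grid at each site $z$ is the grid of $x$ at $f(z)$. It contains every tile of $x$ on which $f$ is the identity.
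\end{lemma}
\begin{proof}
The sets $f^{-1}(\tau)$, where $\tau\in x$ meets $f(\Z^d)$, partition $\Z^d$. Write $\tau=\prod_i[s_i,t_i)$. Every endpoint of a maximal interval in $f_i^{-1}([s_i,t_i))$ is congruent to $s_i$ or $t_i$ modulo $M$, so it is an $i$-cut of the grid of $\tau$. Hence $f^{-1}(\tau)$ is a union of tiles of that grid. These tiles, taken for all $\tau$, form $x^f$. If $f$ is the identity on $\tau$, then $\tau\subset f^{-1}(\tau)$ and so $\tau\in x^f$.
\end{proof}

\begin{theorem}\label{thm:per}
In every coded system over $\Z^d$ the points with finite orbit are dense.
\end{theorem}
\begin{proof}
Let $p$ be a patch of a tiling $x$, and let $[a,b)^d$ be a cube containing all tiles of $p$. Let $\QQ_0$ consist of the types of the tiles of $x$ which meet this cube. Put $g=g_{a,b}\times\dots\times g_{a,b}$. The tiling $x^g$ contains $p$ and is invariant under $M(b-a)\Z^d$.
\end{proof}

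\section{Patches can be confined to codimension three}\label{sec:codim}

From now on $\kappa=\min(d,3)$. For a finite box $W=W_1\times\dots\times W_d$ put
\[
S(W)=\{z\in\Z^d: z_i\in W_i\text{ for at least $\kappa$ indices } i\}.
\]
If $d\le3$, then $S(W)=W$. If $d>3$, then $S(W)$ is a union of thickened coordinate subspaces of codimension three.

\begin{theorem}\label{thm:codim}
Let $\QQ$ be coprime and let finitely many patches be given. There are a finite coprime set $\QQ_0\subset\QQ$ and a corresponding modulus $M$ such that each of the patches is contained in a tiling of $S(W)$ for some finite neutral box $W$. In particular, for $d\le3$ every patch extends to a tiling of a finite box.
\end{theorem}

We begin with the choice of constants. Extend each of the patches to a tiling, and take a cube $[a_0,b_0)^d$ containing all the patches. Let $\QQ_0$ be a finite coprime set containing the types of all tiles of these tilings which meet the cube. Choose $M$ and $L$ as in Section \ref{sec:not}.

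Fix one of the patches, $p$, and apply Lemma \ref{lem:fold} to its tiling with all folds equal to $f_{a_0,b_0}$. The result contains $p$, uses only types from $\QQ_0$, and has a constant grid $\Lambda_*$ on $(-\infty,a_0)^d$. All tiles and grids in the rest of this section have types in $\QQ_0$.

We say that a tiling is \emph{$k$-flat} if it contains $p$ and there is $N$ such that its grid is $\Lambda_*$ at every site having at most $k$ coordinates greater than $-N$. We have just found a $0$-flat tiling, and we shall raise $k$ to $\kappa-1$.

Each step starts with a new folding. Suppose that $x$ is $(k-1)$-flat with constant $N$. Choose $i$-cuts $a_i\le -N$ of $\Lambda_*$ and an integer $b>\max_i a_i$ such that $A=\prod_i[a_i,b)$ contains all tiles of $p$. Put
\begin{equation}\label{eq:refold}
f_i=f_{a_i-1,b},\qquad W_i=[a_i,\,a_i+M(b-a_i)),\qquad y=x^f.
\end{equation}
Then $y$ contains $p$, and $W$ is a neutral box which contains $A$ and is aligned with $\Lambda_*$. By \eqref{eq:level}, the map $f_i$ sends $W_i$ onto $[a_i,b)$ and equals $a_i-1$ outside $W_i$. Therefore
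\begin{equation}\label{eq:flat}
\text{$y$ has grid $\Lambda_*$ at $z$ whenever $z_i\in W_i$ for fewer than $k$ indices $i$.}
\end{equation}

The first lemma lets us change the grid far away from $p$. By an \emph{orthant} in $\Z^J$ we mean a set $\prod_{j\in J}(-\infty,r_j)$.

\begin{lemma}\label{lem:change}
Let $\{1,\dots,d\}$ be the disjoint union of nonempty sets $I$ and $J$. Let $C\subset\Z^I$ be a neutral box aligned with two grids $\Lambda$ and $\Lambda'$, and let $O\subset\Z^J$ be an orthant. If a tiling has grid $\Lambda$ on $C\times O$, then by replacing only tiles contained in $C\times O$ we can obtain a tiling which has grid $\Lambda'$ on $C\times O'$ for some orthant $O'\subset O$.
\end{lemma}
\begin{proof}
After shrinking $O=\prod_j(-\infty,r_j)$ we may assume that it is aligned with $\Lambda$. Then $C\times O$ is a union of tiles of the given tiling, and we remove them. Choose $j$-cuts $r'_j\le r_j-L$ of $\Lambda'$, put $O'=\prod_j(-\infty,r'_j)$, and fill $C\times O'$ with tiles of $\Lambda'$. The set $O\setminus O'$ is the disjoint union, over $j\in J$, of the boxes
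\[
\prod_{l\in J,\ l<j}(-\infty,r'_l)\times[r'_j,r_j)\times\prod_{l\in J,\ l>j}(-\infty,r_l).
\]
The product of $C$ with each of them is a rod, so it can be tiled by Remark \ref{rem:rod}.
\end{proof}

We next describe the effect of this lemma on cross-sections. Let $c$ be a function which assigns a grid to each point of $W_I$. A \emph{move} consists in choosing a neutral box $C\subset W_I$ on which $c$ has a constant value $\Lambda$, and replacing this value on $C$ by a grid $\Lambda'$. The move is allowed only if $C$ is aligned with both $\Lambda$ and $\Lambda'$.

A \emph{plan} is a partition of $A_I$ into boxes, each of which carries a grid, subject to one condition: every endpoint of the $i$-th side of a box is either equal to $b$ or is an $i$-cut of the grid of that box. The \emph{function of a plan} assigns to $z\in W_I$ the grid of the box containing $f_I(z)$.

The next lemma is the only place where the number three comes in. Its proof uses the deletion of a corner rectangle, an operation familiar from the combinatorics of floorplans \cite{ABP}.

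\begin{lemma}\label{lem:plan}
If $|I|\in\{1,2\}$, then finitely many moves turn the function of any plan into the constant $\Lambda_*$.
\end{lemma}
\begin{proof}
For $s\in A_I$ put
\[
C(s)=f_I^{-1}\Big(\prod_{i\in I}[s_i,b)\Big)=\prod_{i\in I}[s_i,\,s_i+M(b-s_i)).
\]
This box is neutral. It is aligned with every grid for which each $s_i$ is an $i$-cut.

We argue by induction on the number of boxes in the plan. If there is only one, then a single move on $W_I=C(a_I)$ suffices. Otherwise let $\rho=\prod_{i\in I}[s_i,b)$ be the box containing the point with all coordinates $b-1$, and let $\Lambda_0$ be its grid. We shall remove $\rho$.

If $|I|=1$, then the preceding interval of the plan ends at $s$. One move gives $C(s)$ the grid of that interval. The result is the function of a plan in which the two intervals are merged.

Let $|I|=2$, say $I=\{1,2\}$. After exchanging the two coordinates if necessary, we have
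\begin{equation}\label{eq:corner}
s_1>a_1,\quad\text{and no box contains both $(s_1-1,s_2)$ and $(s_1-1,s_2-1)$.}
\end{equation}
Indeed, since $\rho\neq A_I$, this is clear if $s_1=a_1$ or $s_2=a_2$. In the remaining case, the box containing $(s_1-1,s_2-1)$ cannot contain both $(s_1-1,s_2)$ and $(s_1,s_2-1)$, for then it would contain $s\in\rho$.

By \eqref{eq:corner}, the boxes meeting the segment $\{s_1-1\}\times[s_2,b)$ have the form
\[
[u_n,s_1)\times[t_n,t_{n+1}),\qquad 1\le n\le m,\qquad s_2=t_1<\dots<t_{m+1}=b.
\]
Let $\Lambda_1,\dots,\Lambda_m$ be their grids. For $1\le n\le m$ both $\Lambda_{n-1}$ and $\Lambda_n$ have $s_1$ as a $1$-cut and $t_n$ as a $2$-cut. The boxes $C(s_1,t_n)$ decrease with $n$. Hence for $n=1,\dots,m$ in turn we may change the value on $C(s_1,t_n)$ from $\Lambda_{n-1}$ to $\Lambda_n$. We obtain the function of the plan in which $\rho$ is deleted and the $n$-th box is prolonged to $[u_n,b)\times[t_n,t_{n+1})$. This plan has one box fewer.
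\end{proof}

\begin{lemma}\label{lem:step}
If $1\le k<\kappa$ and there is a $(k-1)$-flat tiling, then there is a $k$-flat tiling.
\end{lemma}
\begin{proof}
Let $x$ be $(k-1)$-flat and use the notation \eqref{eq:refold}. Take a set $I$ of $k$ indices. Its complement $J$ is nonempty because $k<d$. Put
\[
Z_I=W_I\times\prod_{j\in J}(-\infty,a_j).
\]
The map $f$ sends $Z_I$ onto the section $A_I\times\{(a_j-1)_{j\in J}\}$. The tiles of $x$ divide this section into boxes, and we give each box the grid of its tile.

We claim that this is a plan. An endpoint of the $i$-th side of one of the boxes is equal to $b$ or is an endpoint of the $i$-th side of its tile, unless it is $a_i$ and that side of the tile contains $a_i-1$. In the last case the tile has a site with at most $k-1$ coordinates greater than $-N$. Its grid is then $\Lambda_*$, of which $a_i$ is an $i$-cut. This proves the claim.

At a site $z\in Z_I$ the grid of $y$ is $c(z_I)$, where $c$ is the function of this plan. Since $k\le2$, Lemma \ref{lem:plan} provides a sequence of moves from $c$ to the constant $\Lambda_*$. We carry them out one after another by Lemma \ref{lem:change}. After each of them there is an orthant $O$ such that, on $W_I\times O$, the grid of the current tiling is given by the current function. In the end the grid is $\Lambda_*$ on $W_I\times O_I$ for some orthant $O_I\subset\prod_{j\in J}(-\infty,a_j)$, and only tiles contained in $Z_I$ have been replaced.

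The sets $Z_I$ with $|I|=k$ are pairwise disjoint and do not meet $A$. We may therefore make these changes for all $I$. We get a tiling $y'$ which still contains $p$.

Choose $N'$ so large that each $O_I$ contains all points with no coordinate greater than $-N'$. Let $z$ have at most $k$ coordinates greater than $-N'$, and let $I$ be a set of $k$ indices which includes them. Then $z_J\in O_I$. If $z_I\in W_I$, then $y'$ has grid $\Lambda_*$ at $z$ by construction. Otherwise $z_i\in W_i$ for fewer than $k$ indices. Such a site lies in none of the modified sets, and \eqref{eq:flat} applies. Thus $y'$ is $k$-flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
By Lemma \ref{lem:step} there is a $(\kappa-1)$-flat tiling. Fold it as in \eqref{eq:refold} with $k=\kappa$. By \eqref{eq:flat}, every tile of $y$ which meets the complement of $S(W)$ belongs to $\Lambda_*$. As $W$ is aligned with $\Lambda_*$, such a tile is disjoint from $S(W)$. The other tiles of $y$ therefore form a tiling of $S(W)$, and they include $p$.
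\end{proof}

\section{Coprime generators imply mixing up to dimension three}\label{sec:mix}

Let $S_N$ be the set of sites $z$ such that $|z_i|\le N$ for at least $\kappa$ indices $i$.

\begin{lemma}\label{lem:glue}
Let $\QQ$ be coprime and let $p_1,\dots,p_m$ be patches. There is $N$ with the following property. If $F\subset\Z^d$ and the sets $v+S_N$, $v\in F$, are pairwise disjoint, then for every $\phi\colon F\to\{1,\dots,m\}$ there is a tiling which contains $p_{\phi(v)}+v$ for all $v\in F$.
\end{lemma}
\begin{proof}
Take $\QQ_0$ and $M$ from Theorem \ref{thm:codim}, and $L$ from Remark \ref{rem:rod}.

Let $W$ be a finite neutral box. Let $W'$ arise from it by replacing $W_i$ with a finite neutral interval $W_i'$ which extends $W_i$ by at least $L$ at both ends. Then $S(W')\setminus S(W)$ consists of the sites $z$ such that $z_i\in W'_i\setminus W_i$ and $z_j\in W_j$ for exactly $\kappa-1$ indices $j\ne i$. This set is a disjoint union of boxes whose $i$-th side has length at least $L$, and whose $j$-th side for $j\neq i$ is $W_j$ or a half-line. These boxes are rods. Hence every tiling of $S(W)$ extends to a tiling of $S(W')$.

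Now let $p$ be one of the patches and $v\in\Z^d$. By Theorem \ref{thm:codim}, the patch $p+v$ lies in a tiling of $S(W+v)$, where $W$ depends only on $p$. Enlarge the sides of $W+v$ one at a time, by at least $L$ and less than $L+M$ at each end, so that all endpoints become multiples of $M$. We find that $p+v$ lies in a tiling of a set which is a union of cubes $Mz+[0,M)^d$. This set is contained in $v+S_N$, with $N$ independent of $p$ and $v$.

For $v\in F$ the sets so obtained are pairwise disjoint. The rest of $\Z^d$ is a union of cubes $Mz+[0,M)^d$, each of which can be tiled.
\end{proof}

\begin{theorem}\label{thm:mix}
Let $X$ be a coded system over $\Z^d$ with a coprime set of generators. If $d\le3$, then $X$ is mixing and has the strong property $P$. If $d\le5$, then $X$ is weakly mixing.
\end{theorem}
\begin{proof}
Given finitely many nonempty open sets, choose a set of the form $[p]$ inside each of them, and let $N$ be provided by Lemma \ref{lem:glue} for these patches.

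If $d\le3$, then $S_N$ is a finite cube. It is disjoint from $v+S_N$ for all but finitely many $v$, which gives mixing. Its translates by $(2N+1)\Z^d$ are pairwise disjoint, which gives the strong property $P$.

Let $d\in\{4,5\}$ and suppose that $z\in S_N\cap(v+S_N)$. Then $|z_i|\le N$ for three indices and $|z_i-v_i|\le N$ for three indices. These triples have a common element $i$, so $|v_i|\le 2N$. Consequently, a vector all of whose coordinates exceed $2N$ belongs to $N(U,V)$ for every pair $U,V$ of the given open sets.
\end{proof}

\section{Coprime generators do not imply mixing in dimension four}\label{sec:lock}

In this section $d\ge4$ and $X_\QQ$ is a rectangular tiling shift. We say that $q\in\QQ$ is \emph{indecomposable in direction $i$} if $\ell_i(q)$ is not a non-negative integer combination of the numbers $\ell_i(q')$ with $q'\in\QQ\setminus\{q\}$.

\begin{theorem}\label{thm:lock}
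Suppose that all side lengths of some $q\in\QQ$ are at least $2^{d-1}$.
\begin{enumerate}
\item If $q$ is indecomposable in three directions, then $X_\QQ$ is not mixing, and some patch extends to no tiling of a finite box.
\item If $q$ is indecomposable in six directions, then $X_\QQ$ is not transitive.
\end{enumerate}
\end{theorem}

Fix such a generator $q$, write $\ell_i=\ell_i(q)$, and assume that $q$ is indecomposable in directions $1,2,3$. For $3\le j\le d$, a \emph{$j$-tiling} is a partition of $\Z^j$ into translates of the boxes $\prod_{i\le j}[0,\ell_i(q'))$, each marked with its type $q'\in\QQ$. If $j\geq4$, then fixing the last coordinate of a $j$-tiling at a \emph{height} $t$ produces a $(j-1)$-tiling, its \emph{section} at $t$.

A \emph{lock} in $\Z^j$ is a finite set $\KK$ of tiles with a colouring $\gamma\colon\KK\to[0,2^j)$ such that:
\begin{enumerate}[(i)]
\item $\KK$ is contained in a $j$-tiling all of whose tiles have type $q$;
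\item for each colour $g$, a $j$-tiling which contains all members of $\KK$ of colours other than $g$ also contains those of colour $g$.
\end{enumerate}

\begin{lemma}\label{lem:burr}
There is a lock $\KK_3$ in $\Z^3$ which uses seven colours and contains the tile $K=[0,\ell_1)\times[0,\ell_2)\times[0,\ell_3)$.
\end{lemma}
\begin{proof}
We read the indices $1,2,3$ cyclically. For each $r$ take the four tiles of type $q$ given by
\begin{align*}
&z_r\in[0,\ell_r),\\
&z_{r+1}\in[-\ell_{r+1},0)\quad\text{or}\quad z_{r+1}\in[\ell_{r+1},2\ell_{r+1}),\\
&z_{r+2}\in[1-\ell_{r+2},1)\quad\text{or}\quad z_{r+2}\in[1,1+\ell_{r+2}).
\end{align*}
We call them the \emph{$r$-tiles}. Two $r$-tiles are \emph{twins} if they differ only in the choice made in the last line. Thus each face of $K$ is covered by a pair of twins, which overhangs it on two opposite sides. Let $\KK_3$ consist of $K$ and these twelve tiles. The colour of an $r$-tile records $r$ and the choice in the last line, and $K$ has a seventh colour.

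To check (i), put
\[
R_r=\{z\in\Z^3: z_r\in[0,\ell_r),\ z_{r+1}\notin[0,\ell_{r+1})\}.
\]
A nonempty proper subset of $\{1,2,3\}$ has exactly one element $r$ such that $r+1$ is not in the subset. Hence $\Z^3$ is the disjoint union of $K$, the sets $R_1,R_2,R_3$, and the set of all $z$ with $z_i\notin[0,\ell_i)$ for every $i$. The last set is a union of tiles of the grid of $K$. The set $R_r$ is a union of tiles of the grid of $K+e_{r+2}$, and the $r$-tiles are among them.

To check (ii), let $\tau$ be an $r$-tile and consider a $3$-tiling containing all members of $\KK_3$ whose colour differs from that of $\tau$. It contains $K$, the twin of $\tau$, and all $(r+2)$-tiles. Let $E$ be the edge of $\tau$ which is adjacent to both $K$ and the twin. Explicitly, $E$ is the set of $z\in\tau$ with
\[
z_{r+1}\in\{-1,\ell_{r+1}\}\quad\text{and}\quad z_{r+2}\in\{0,1\}.
\]
This is a segment of length $\ell_r$ in direction $r$. The two sites just beyond its ends have $z_r\in\{-1,\ell_r\}$. They lie in $(r+2)$-tiles, because $\{0,1\}\subset[0,\ell_{r+2})$ and $\{-1,\ell_{r+1}\}\subset[1-\ell_{r+1},1+\ell_{r+1})$. So the $r$-th side lengths of the tiles meeting $E$ add up to $\ell_r$. By indecomposability, $E$ lies in a single tile $\tau'$, which has type $q$ and the same $r$-th side as $\tau$. Since $\tau'$ contains $E$ and avoids $K$, it has the same $(r+1)$-th side as $\tau$. Since it avoids the twin, it has the same $(r+2)$-th side. Hence $\tau'=\tau$.

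Finally, suppose that a $3$-tiling contains the twelve outer tiles. They cover all sites adjacent to a face of $K$, so every tile meeting $K$ lies inside $K$. By indecomposability such a tile has type $q$, and hence equals $K$.
\end{proof}

We now erect a column over each tile of a lock, and we stagger the columns according to their colours.

\begin{lemma}\label{lem:lift}
Let $4\le j\le d$ and let $\KK$ be a lock in $\Z^{j-1}$. For $\tau\in\KK$ and $n\in\Z$ let $\tau_n$ be the tile
\[
\tau\times[\gamma(\tau)+n\ell_j,\ \gamma(\tau)+(n+1)\ell_j)
\]
of type $q$. Give $\tau_{-1}$ the colour $2\gamma(\tau)$ and $\tau_0$ the colour $2\gamma(\tau)+1$. Then $\KK'=\{\tau_{-1},\tau_0:\tau\in\KK\}$ is a lock in $\Z^j$. Moreover, every $j$-tiling containing $\KK'$ contains $\tau_n$ for all $\tau\in\KK$ and $n\in\Z$.
\end{lemma}
\begin{proof}
For (i), take a $(j-1)$-tiling of type $q$ containing $\KK$, and stack tiles of type $q$ over each of its tiles, using the tiles $\tau_n$ over $\tau\in\KK$.

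The other assertions rest on one observation. Let $t$ and $t'$ be consecutive heights. The tiles $\tau_n$ which meet height $t'$ but not $t$ lie over those $\tau$ with $\gamma(\tau)\equiv\max(t,t')\pmod{\ell_j}$. These $\tau$ all have the same colour, because $0\le\gamma<2^{j-1}\le\ell_j$. Suppose that a $j$-tiling contains all tiles $\tau_n$ which meet height $t$. Then its section at $t'$ contains all members of $\KK$ of the other colours, hence all of $\KK$. If $\tau$ has the exceptional colour, then it is cut out of a tile $\tau\times H$ with $|H|=\ell_j$ and $t'\in H$. We have $t\notin H$, since $\tau\times\{t\}$ is covered by a tile which does not reach $t'$. So $\tau\times H$ is one of the $\tau_n$. Thus the tiling contains all tiles $\tau_n$ which meet height $t'$. By induction, \emph{a $j$-tiling which contains all tiles $\tau_n$ meeting one height contains all of them.}

For $-1\le t<\ell_j$, the tiles $\tau_n$ meeting height $t$ belong to $\KK'$. This gives the last assertion of the lemma. For (ii), let $0\le g<2^{j-1}$. No member of $\KK'$ of colour $2g$ meets height $g$, and no member of colour $2g+1$ meets height $g-1$. So the observation applies even if one colour of $\KK'$ is left out.
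\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lock}]
Starting with $\KK_3$ and applying Lemma \ref{lem:lift} repeatedly, we get locks $\KK_j$ in $\Z^j$ for $j\le d$. The set $\KK_d$ is a patch, so $U=[\KK_d]$ is nonempty and open.

By Lemma \ref{lem:lift}, all sections of a $j$-tiling containing $\KK_j$ contain $\KK_{j-1}$. Hence, for $x\in U$, every $4$-tiling obtained from $x$ by fixing the last $d-4$ coordinates contains $\KK_4$. Using the lemma once more we obtain the following, where $\gamma$ is the colouring of $\KK_3$.
\begin{itemize}
\item[$(*)$] Let $x\in U$, $\tau\in\KK_3$, and let $z$ be any site with $(z_1,z_2,z_3)\in\tau$. Then the tile of $x$ covering $z$ projects onto $\tau$, and its fourth side begins at an integer congruent to $\gamma(\tau)$ modulo $\ell_4$.
\end{itemize}

The boxes $K$ and $K+e_1$ are different and they overlap. By $(*)$, no vector $e_1+ne_4$ with $n\in\Z$ belongs to $N(U,U)$. So $X_\QQ$ is not mixing.

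Suppose that $\KK_d$ extends to a tiling of a finite box. Repeating it periodically we get $x\in U$ and an integer $t$ such that every tile of $x$ meeting the hyperplane $z_4=t$ has its fourth side beginning at $t$. By $(*)$, all seven colours of $\KK_3$ are congruent to $t$ modulo $\ell_4$. This is impossible, and (1) follows.

For (2), assume that $q$ is also indecomposable in directions $4,5,6$. Exchange the roles of the triples $(1,2,3)$ and $(4,5,6)$ in the construction. By $(*)$ for the central tile, we get a nonempty open set $V$ with this property: in a tiling from $V$, every tile containing a site with $z_4=z_5=z_6=0$ has its fourth side beginning at $0$. Suppose that $x\in U\cap\sigma^vV$. For $\tau\in\KK_3$ choose a site $z$ with $(z_1,z_2,z_3)\in\tau$ and $(z_4,z_5,z_6)=(v_4,v_5,v_6)$. The fourth side of the tile of $x$ covering $z$ begins at $v_4$, so $(*)$ gives $\gamma(\tau)\equiv v_4\pmod{\ell_4}$. As before, this cannot hold for all $\tau$. Therefore $N(U,V)=\emptyset$.
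\end{proof}

\begin{remark}
By $(*)$, a tiling containing $\KK_d$ has different grids at sites near every point of $\{0\}^3\times\Z^{d-3}$. So for no $d\ge4$ can the number three in Theorem \ref{thm:codim} be replaced by four.
\end{remark}

The smallest member of a family of cubes is indecomposable in every direction. Theorem \ref{thm:lock} therefore applies to the coprime pair of cubes with sides $2^{d-1}$ and $2^{d-1}+1$. It also applies to a typical family of boxes.

\begin{corollary}\label{cor:generic}
Fix $k\ge2$ and $d\geq 4$. Among the coprime $k$-tuples of boxes in $\Z^d$ with side lengths at most $n$, the proportion of those whose tiling shift is mixing tends to $0$ as $n\to\infty$. If $d\ge6$, the same holds with transitivity in place of mixing.
\end{corollary}
\begin{proof}
Choose the $kd$ side lengths independently and uniformly from $\{1,\dots,n\}$. The probability of coprimality tends to $\zeta(k)^{-d}>0$. So it is enough to show that, with probability tending to $1$, the first box has all sides at least $2^{d-1}$ and is indecomposable in all directions. The first property is clear. For the second, fix $\varepsilon>0$. With probability at least $1-kd\varepsilon$, all sides of the other boxes exceed $\varepsilon n$. In that case, in each direction, at most $(1+1/\varepsilon)^{k-1}$ of their non-negative combinations are bounded by $n$. The conditional probability that the corresponding side of the first box is one of them tends to $0$.
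\end{proof}

We close by putting the positive and the negative results side by side.

\begin{theorem}
Let $d\ge1$. In each of the first two statements, ``coded system'' may be replaced by ``rectangular tiling shift''.
\begin{enumerate}[(a)]
\item Every coded system over $\Z^d$ with coprime generators is mixing if and only if $d\le3$.
\item Every coded system over $\Z^d$ with coprime generators is weakly mixing if and only if $d\le5$. The same holds for transitivity.
\item For a rectangular tiling shift with $d\le3$, mixing, the strong property $P$, and coprimality of the boxes are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem \ref{thm:mix} and of Theorem \ref{thm:lock} applied to two cubes, only the necessity of coprimality in (c) remains. Suppose that $g>1$ divides all side lengths in direction $i$. Then the $i$-th sides of all tiles met by a line in that direction begin at integers congruent modulo $g$. Let $U$ be the set of tilings containing a fixed tile. We have $ne_i\in N(U,U)$ only if $g$ divides $n$. This rules out mixing. It also rules out the strong property $P$ for the sets $U$ and $\sigma^{e_i}U$, which would put both $ne_i$ and $(n+1)e_i$ in $N(U,U)$.
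\end{proof}

\end{document}
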